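\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{\sc Remark}
\newtheorem{Qu}[Th]{\sc Questions}
\newcommand{\ptp}{\widehat{\otimes}_\pi}
\newcommand{\pti}{\widehat{\otimes}_\epsilon}
\newcommand{\pta}{\widehat{\otimes}_\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Complemented copies of $c_0$ in tensor products]{Complemented copies of $c_0$ and the Grothendieck property in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\ell_\infty\ptp\ell_\infty$ contains no complemented copy of $c_0$. More generally, a projective tensor product of two $C^*$-algebras, or of finitely many $C(K)$ spaces, contains such a copy only if one of the factors does. Every complemented subspace of these products either contains $c_0$ or has the Radon-Nikod\'ym property. We also prove that no tensor product of two nonreflexive Banach spaces, under any reasonable crossnorm, is a Grothendieck space.
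\end{abstract}

\maketitle

A Banach space $E$ is a {\it Grothendieck space\/} if weak$^*$ null sequences in $E^*$ are weakly null or, what is the same, if all operators from $E$ into separable spaces are weakly compact. The property passes to quotients, so a Grothendieck space has no complemented copy of $c_0$. For $C(K)$ spaces this necessary condition is also sufficient. Reflexive spaces, $\ell_\infty$, all von Neumann algebras \cite{Pf} and $H^\infty$ \cite{B1} are Grothendieck spaces. A full account may be found in the survey \cite{GK}.

Cembranos \cite{Ce} and Freniche \cite{Fr} showed that the injective tensor product $C(K)\pti F$ contains a complemented copy of $c_0$ whenever both factors are infinite dimensional. Plebanek, Rondo\v{s} and Sobota \cite{PRS} have found even a complemented copy of $C[0,1]$ in $\ell_\infty\pti\ell_\infty$.

Much less is known about the projective tensor product. Cabello S\'anchez, P\'erez-Garc\'{\i}a and Villanueva \cite{CPV} proved that $\ell_2$ is complemented in $\ell_\infty\ptp\ell_\infty$. The question whether $c_0$ is complemented in this space goes back to their paper and, to our knowledge, has remained open. Complemented copies of $c_0(\tau)$ in $L_p[0,1]\ptp F$, for $\tau$ of uncountable cofinality, are studied in \cite{CGS}.

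The Grothendieck property gives no help with this question. Indeed, by \cite[Proposition~6]{GG1}, $E\ptp F$ can be a Grothendieck space only if one of the factors is reflexive. Whether the same holds for $E\pti F$ is left open in \cite{GK}. The case in which one factor is assumed to be reflexive is treated in \cite{JXB}.

We settle both questions. Our main results are the following:

(a) A projective tensor product of finitely many $C(K)$ spaces, or of two $C^*$-algebras, contains a complemented copy of $c_0$ if and only if one of the factors does. In particular, $\ell_\infty\ptp\ell_\infty$ contains none.

(b) Every unconditionally converging operator on one of these products is a Radon-Nikod\'ym operator. So each complemented subspace without copies of $c_0$ has the Radon-Nikod\'ym property. If there are two factors, it also has Pe\l czy\'nski's property (V$^*$).

(c) All separable complemented subspaces of $H^\infty\ptp H^\infty$, and of $\ell_\infty\ptp F$ with $F$ a Grothendieck space, have the Radon-Nikod\'ym property.

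(d) If $E$ and $F$ contain $\ell_1$, then $C[0,1]$ is a quotient of $E\pta F$ for every reasonable crossnorm $\alpha$. Consequently, if $E\pta F$ is a Grothendieck space, then $E$ or $F$ is reflexive.\medskip

Scalars may be real or complex. Operators are linear and bounded, subspaces are closed, and $B_E$ is the closed unit ball of $E$. For a subspace $G\subset E$, the space $G^{\perp\perp}$ is its weak$^*$ closure in $E^{**}$. The letter $Z$ is reserved for a product
$$
Z=E_1\ptp\cdots\ptp E_N ,
$$
and $Z^*$ is identified with the space of bounded $N$-linear forms on $E_1\times\cdots\times E_N$. A form is of {\it finite type\/} if it is a finite sum of forms $\phi_1\otimes\cdots\otimes\phi_N$ with $\phi_i\in E_i^*$. We write $\Delta$ for the compact group $\{-1,1\}^{\mathbb N}$ and $m$ for its Haar probability.

An operator is {\it unconditionally converging\/} if it maps the terms of each weakly unconditionally Cauchy (w.u.C.) series to a norm null sequence. This happens exactly when it is not an isomorphism on any copy of $c_0$. A space has {\it property\/} (V) if all unconditionally converging operators on it are weakly compact. Every $C(K)$ space \cite{Pe} and every $C^*$-algebra \cite{Pf} has property (V).

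An operator $T:E\to Y$ is a {\it Radon-Nikod\'ym operator\/} if, for each operator $S:L_1(m)\to E$, there is a bounded Bochner measurable function $g:\Delta\to Y$ with $TSf=\int fg\,dm$ for all $f$. A space has the Radon-Nikod\'ym property (RNP) if and only if its identity is such an operator \cite{DU}. Hence, if a projection is a Radon-Nikod\'ym operator, its range has the RNP. The spaces $c_0$ and $L_1[0,1]$ fail the RNP.\medskip

We shall work with the Arens, or Aron-Berner \cite{AB}, extension of a form $\beta\in Z^*$ to $E_1^{**}\times\cdots\times E_N^{**}$. For $N=1$, it is $\wt\beta(\xi)=\la\xi,\beta\ra$. For $N>1$ and $\xi\in E_1^{**}$, let
$$
\beta_\xi(x_2,\ldots,x_N)=\la\xi,\beta(\,\cdot\,,x_2,\ldots,x_N)\ra ,
\qquad
\wt\beta(\xi_1,\ldots,\xi_N)=\wt{\beta_{\xi_1}}(\xi_2,\ldots,\xi_N).
$$
Then $\wt\beta$ depends linearly on $\beta$ and has the same norm. An operator $T:Z\to Y$ has the $Y^{**}$-valued extension $\wt T$ given by $\la\wt T(\omega),y^*\ra=\wt{y^*\circ T}(\omega)$.

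Given separable subspaces $G_i\subset E_i$, consider the compact space
$$
\Omega=B_{G_1^{\perp\perp}}\times\cdots\times B_{G_N^{\perp\perp}},
$$
with the product of the weak$^*$ topologies. If $\beta$ is of finite type, then $\wt\beta$ is continuous on $\Omega$. The use of a product of bidual balls together with the dominated convergence theorem comes from Kalton's test for weak convergence of compact operators \cite{K}.

Each $z\in Z$ with $\|z\|<1$ can be written as $\sum_jc_j\,x_j^1\otimes\cdots\otimes x_j^N$, where $c_j\geq0$, $\sum_jc_j=1$ and $x_j^i\in B_{E_i}$. So, for any countable set of such tensors, we can choose the subspaces $G_i$ in such a way that each $z$ in the set has a discrete probability $\lambda_z$ on $\Omega$ satisfying
\begin{equation}\label{rep}
\la z,\beta\ra=\int_\Omega\wt\beta\,d\lambda_z\qquad(\beta\in Z^*).
\end{equation}

The first lemma is close to results of \cite{GV} on extensions of multilinear maps. We prove it in the form that we need.

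\begin{Lemma}\label{ext}
Let $T:Z\to Y$ be an operator. Then $\wt T$ takes its values in $Y$ in each of the following cases:

{\rm (a)} for every $i$, all operators from $E_i$ into $Y$ are weakly compact;

{\rm (b)} every $E_i$ has property {\rm (V)} and $T$ is unconditionally converging.

\noindent Moreover, whenever $\wt T$ takes its values in $Y$, the set $\wt T(\Omega)$ is separable.
\end{Lemma}

\begin{proof}
We use induction on $N$. If $N=1$, then $T$ is weakly compact and $\wt T=T^{**}$.

Let $N>1$ and write $Z=E_1\ptp F$, with $F=E_2\ptp\cdots\ptp E_N$. In both cases, the operator $T_w=T(\,\cdot\otimes w):E_1\to Y$ is weakly compact for each $w\in F$. So, for $\xi\in E_1^{**}$, the formula $T^\xi(w)=T_w^{**}(\xi)$ defines an operator $T^\xi:F\to Y$. Since $y^*\circ T^\xi=(y^*\circ T)_\xi$, we have
$$
\wt T(\xi,\xi_2,\ldots,\xi_N)=\wt{T^\xi}(\xi_2,\ldots,\xi_N).
$$
This completes the induction in case (a). In case (b), it remains to see that $T^\xi$ is unconditionally converging.

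Let $\sum w_n$ be w.u.C. in $F$. We may define $U:E_1\to c_0(Y)$ by $Ux=(T(x\otimes w_n))_n$. Suppose $\sum x_k$ is w.u.C. in $E_1$ and $(Ux_k)$ is not norm null. For each fixed $n$ we have $T(x_k\otimes w_n)\to0$. Hence there are $\delta>0$ and strictly increasing sequences $(k_j)$, $(n_j)$ with $\|T(x_{k_j}\otimes w_{n_j})\|>\delta$. On the other hand, for scalars $|\theta_j|\leq1$,
$$
\sum_{j\leq p}\theta_j\,x_{k_j}\otimes w_{n_j}=\int_\Delta\Big(\sum_{j\leq p}t_j\theta_jx_{k_j}\Big)\otimes\Big(\sum_{j\leq p}t_jw_{n_j}\Big)\,dm(t),
$$
so $\sum_jx_{k_j}\otimes w_{n_j}$ is w.u.C. in $Z$. This contradicts the hypothesis on $T$. Thus $U$ is unconditionally converging, and hence weakly compact. It follows that $U^{**}\xi\in c_0(Y)$. The $n$th coordinate of $U^{**}\xi$ is $T^\xi(w_n)$, so $T^\xi(w_n)\to0$.

For the last assertion, let $Y_0$ be the separable subspace generated by the vectors $T(x_1\otimes\cdots\otimes x_N)$ with $x_i\in G_i$. By induction on $N$, if a form vanishes on $G_1\times\cdots\times G_N$, then its extension vanishes on $\Omega$. Applying this to $y^*\circ T$ with $y^*\in Y_0^\perp$, we get $\wt T(\Omega)\subset Y\cap Y_0^{\perp\perp}=Y_0$.
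\end{proof}

Fix $G_1,\ldots,G_N$. We say that the forms of finite type are of {\it class\/} $0$. A form $\beta\in Z^*$ is of {\it class\/} $k+1$ if there is a bounded sequence $(\beta_n)\subset Z^*$ of forms of class $k$ such that $\wt\beta_n\to\wt\beta$ pointwise on $\Omega$. Each class is a vector space, and the extensions of its members are Borel functions on $\Omega$. If $\phi\in E_1^*$ and $\gamma$ is a form of class $k$ on $E_2\times\cdots\times E_N$, then $\phi\otimes\gamma$ is of class $k$.

We call $(E_1,\ldots,E_N)$ {\it admissible\/} if every $\beta\in Z^*$ is of class $N-1$, whatever the choice of the separable subspaces $G_i$. A single space is trivially admissible.

\begin{Prop}\label{adm}
{\rm (a)} If every operator from $E_1$ into $E_2^*$ factors through a Hilbert space, then $(E_1,E_2)$ is admissible.

{\rm (b)} Suppose $(E_2,\ldots,E_N)$ is admissible, $E_1^*$ has the bounded approximation property, and all operators from $E_i$ into $E_1^*$ are weakly compact for $2\leq i\leq N$. Then $(E_1,\ldots,E_N)$ is admissible.
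\end{Prop}

\begin{proof}
(a) Write $\beta(x,y)=\la vu(x),y\ra$, with operators $u:E_1\to\ell_2(\Gamma)$ and $v:\ell_2(\Gamma)\to E_2^*$. Then $\wt\beta(\xi,\eta)=\la\eta,vu^{**}(\xi)\ra$. Being separable, $u(G_1)$ is supported by a countable subset of $\Gamma$, and the same subset supports $u^{**}(G_1^{\perp\perp})$. For $j$ in this subset, let $\phi_j$ be the $j$th coordinate of $u$, let $\psi_j=v(e_j)$, and put $\gamma_j=\phi_j\otimes\psi_j$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{series}
\sum_j|\wt\gamma_j(\xi,\eta)|\leq\|u\|\,\|v\|\,\|\xi\|\,\|\eta\|\qquad(\xi\in E_1^{**},\ \eta\in E_2^{**}).
\end{equation}
Moreover, $\wt\beta=\sum_j\wt\gamma_j$ on $\Omega$. The partial sums of $\sum_j\gamma_j$ show that $\beta$ is of class $1$.

(b) Given $\beta\in Z^*$, define $\Phi:E_2\ptp\cdots\ptp E_N\to E_1^*$ by
$$
\Phi(x_2\otimes\cdots\otimes x_N)=\beta(\,\cdot\,,x_2,\ldots,x_N).
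$$
By Lemma~\ref{ext}, $\wt\Phi$ is $E_1^*$-valued and maps $B_{G_2^{\perp\perp}}\times\cdots\times B_{G_N^{\perp\perp}}$ into a separable subspace $M\subset E_1^*$. Since $\beta_{\xi_1}=\xi_1\circ\Phi$, we have
$$
\wt\beta(\xi_1,\ldots,\xi_N)=\la\xi_1,\wt\Phi(\xi_2,\ldots,\xi_N)\ra .
$$
Choose a bounded sequence $(R_n)$ of finite rank operators on $E_1^*$ which converges to the identity at each point of $M$, and let
$$
\beta_n(x_1,\ldots,x_N)=\la R_n\Phi(x_2\otimes\cdots\otimes x_N),x_1\ra .
$$
Each $\beta_n$ is a finite sum of forms $\phi\otimes\gamma$, with $\phi\in E_1^*$ and $\gamma$ a form on $E_2\times\cdots\times E_N$. So $\beta_n$ is of class $N-2$. The sequence $(\beta_n)$ is bounded and, on $\Omega$,
$$
\wt\beta_n(\xi_1,\ldots,\xi_N)=\la\xi_1,R_n\wt\Phi(\xi_2,\ldots,\xi_N)\ra\longrightarrow\wt\beta(\xi_1,\ldots,\xi_N).
$$
Therefore $\beta$ is of class $N-1$.
\end{proof}

Proposition~\ref{adm} provides the following admissible families.

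(i) $(C(K_1),\ldots,C(K_{N-1}),F)$, where $F^*$ contains no copy of $c_0$. Indeed, $C(K)^*$ has the metric approximation property. By property (V), every operator $C(K)\to F^*$ is weakly compact and, by transposition, so is every operator $F\to C(K)^*$. The condition on $F$ means that $\ell_1$ is not complemented in $F$ \cite[Theorem~V.10]{Di}. It holds if $F$ is a Grothendieck space or has property (V), and in particular if $F$ is another $C(K)$ space.

(ii) Any $N$ $C^*$-algebras, the first $N-2$ of which are nuclear. Here we use that every operator from a $C^*$-algebra into the dual of a $C^*$-algebra factors through a Hilbert space \cite{H}, and that the dual of a nuclear $C^*$-algebra has the metric approximation property \cite{CE}.

(iii) $(H^\infty,H^\infty)$, since every operator from $H^\infty$ into its dual factors through a Hilbert space \cite{B2}.\medskip

We come to the main step. It is known that the projective tensor product of two dual spaces with the RNP has the RNP if one of them has the approximation property \cite[Chapter~VIII]{DU}. In the next result the factors may fail the RNP, and the hypothesis is placed on the operator.

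\begin{Th}\label{RN}
Let $(E_1,\ldots,E_N)$ be admissible, and let $T:Z\to Y$ be an operator such that $\wt T$ takes its values in $Y$. Then $T$ is a Radon-Nikod\'ym operator.
\end{Th}

\begin{proof}
Let $S:L_1(m)\to Z$ be an operator with $\|S\|<1$. Denote by ${\mathcal D}_n$ the partition of $\Delta$ into the $2^n$ clopen sets determined by the first $n$ coordinates. For $I\in\bigcup_n{\mathcal D}_n$, put $z_I=S(\chi_I)/m(I)$. Choose $G_1,\ldots,G_N$ so that each $z_I$ is represented, as in (\ref{rep}), by a discrete probability $\lambda_I$ on $\Omega$. Then
$$
\Lambda_n=\sum_{I\in{\mathcal D}_n}(m|_I)\otimes\lambda_I
$$
is a Radon probability on $\Delta\times\Omega$ with first marginal $m$. If $J\in{\mathcal D}_p$ and $n\geq p$, then
\begin{equation}\label{finite}
\la S\chi_J,\beta\ra=\sum_{I\in{\mathcal D}_n,\ I\subset J}m(I)\la z_I,\beta\ra=\int_{J\times\Omega}\wt\beta(\omega)\,d\Lambda_n(t,\omega)
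\end{equation}
for all $\beta\in Z^*$.

Let $\Lambda$ be a weak$^*$ cluster point of $(\Lambda_n)$ in $C(\Delta\times\Omega)^*$. It is again a Radon probability with first marginal $m$. We claim that
\begin{equation}\label{limit}
\la S\chi_J,\beta\ra=\int_{J\times\Omega}\wt\beta(\omega)\,d\Lambda(t,\omega)\qquad(J\in{\mathcal D}_p,\ p\geq1,\ \beta\in Z^*).
\end{equation}
If $\beta$ is of class $0$, the function $\chi_J(t)\wt\beta(\omega)$ is continuous, so (\ref{limit}) follows from (\ref{finite}). Suppose (\ref{limit}) holds for class $k$, and let $(\beta_l)$ be a bounded sequence of forms of class $k$ with $\wt\beta_l\to\wt\beta$ pointwise on $\Omega$. Dominated convergence for $\Lambda_p$, together with (\ref{finite}), gives $\la S\chi_J,\beta_l\ra\to\la S\chi_J,\beta\ra$. Dominated convergence for $\Lambda$ gives the convergence of the right hand sides of (\ref{limit}). So (\ref{limit}) holds for class $k+1$. By admissibility, the claim is proved.

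The function $\wt T:\Omega\to Y$ is bounded by $\|T\|$, and its range is separable by Lemma~\ref{ext}. Its composition with each $y^*\in Y^*$ is Borel, because $y^*\circ T$ is of class $N-1$. By the Pettis measurability theorem, the function $(t,\omega)\mapsto\wt T(\omega)$ is Bochner integrable with respect to $\Lambda$. Let $g:\Delta\to Y$ be its conditional expectation given the variable $t$ \cite[Theorem~V.1.4]{DU}. Then $g$ is Bochner measurable and $\|g(t)\|\leq\|T\|$ for $m$-almost all $t$. Taking $\beta=y^*\circ T$ in (\ref{limit}), we obtain
$$
TS\chi_J=\int_{J\times\Omega}\wt T(\omega)\,d\Lambda(t,\omega)=\int_Jg\,dm .
$$
The functions $\chi_J$ span a dense subspace of $L_1(m)$. Hence $TSf=\int fg\,dm$ for all $f\in L_1(m)$.
\end{proof}

\begin{Cor}\label{Groth}
Let $(E_1,\ldots,E_N)$ be an admissible family of Grothendieck spaces. Then every operator from $Z$ into a separable space is a Radon-Nikod\'ym operator, and every separable complemented subspace of $Z$ has the RNP. In particular, $Z$ contains no complemented copy of $c_0$.
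\end{Cor}

\begin{proof}
Apply Lemma~\ref{ext}(a) and Theorem~\ref{RN}.
\end{proof}

This answers the question about $\ell_\infty\ptp\ell_\infty$ in the negative. By (i)--(iii), the Corollary also covers all finite projective tensor powers of $\ell_\infty$, the spaces $\ell_\infty\ptp F$ with $F$ a Grothendieck space, the projective tensor product of any two von Neumann algebras, and $H^\infty\ptp H^\infty$.

\begin{Cor}\label{V}
Let $(E_1,\ldots,E_N)$ be an admissible family of nonzero spaces with property {\rm (V)}, for instance $C(K)$ spaces, or $C^*$-algebras of which at most two are not nuclear. Then:

{\rm (a)} $Z$ contains a complemented copy of $c_0$ if and only if some $E_i$ does;

{\rm (b)} an operator on $Z$ is a Radon-Nikod\'ym operator if and only if it is unconditionally converging;

{\rm (c)} a complemented subspace of $Z$ has the RNP if and only if it contains no copy of $c_0$.
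\end{Cor}

\begin{proof}
(a) Each $E_i$ is complemented in $Z$, which gives one implication. Conversely, suppose $Z$ contains a complemented copy of $c_0$. By Corollary~\ref{Groth}, some $E_i$ admits an operator $u:E_i\to c_0$ which is not weakly compact. By property (V), $u$ is an isomorphism on a subspace $X$ isomorphic to $c_0$. Sobczyk's theorem provides a projection $P$ from $c_0$ onto $u(X)$, and $(u|_X)^{-1}Pu$ projects $E_i$ onto $X$.

(b) Sufficiency follows from Lemma~\ref{ext}(b) and Theorem~\ref{RN}. For necessity, note that a subspace on which a Radon-Nikod\'ym operator is an isomorphism has the RNP, so it cannot be a copy of $c_0$.

(c) Apply (b) to a projection onto the subspace.
\end{proof}

For example, $L_1[0,1]$ is not isomorphic to a complemented subspace of any finite projective tensor power of $C[0,1]$.

\begin{Rem}
A space which is complemented in its bidual has no complemented copy of $c_0$. This does not explain Corollary~\ref{Groth}, because $Z=\ell_\infty\ptp\ell_\infty$ is not complemented in $Z^{**}$.
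\end{Rem}

Indeed, the averaging used in Lemma~\ref{ext} shows that $e_n\mapsto e_n\otimes e_n$ defines an operator $R:c_0\to Z$. Suppose $P$ is a projection from $Z^{**}$ onto $Z$, and let $\iota:Z\to\ell_\infty({\mathbb N}^2)$ assign to each tensor its matrix. The operator
$$
a\in\ell_\infty\longmapsto\iota PR^{**}(a)-{\rm diag}(a)\in\ell_\infty({\mathbb N}^2)
$$
vanishes on $c_0$. Any such operator vanishes on $\ell_\infty(M)$ for some infinite set $M\subset{\mathbb N}$ \cite[Proposition~5]{K}. So ${\rm diag}(\chi_M)\in\iota(Z)$. This is impossible, since the rows of a matrix in $\iota(Z)$ form a relatively compact subset of $\ell_\infty$.

\begin{Rem}
In Corollary~\ref{Groth}, we cannot replace the Grothendieck property of one of the factors by the RNP.
\end{Rem}

To see this, let $X$ be a separable ${\mathscr L}_\infty$-space with the RNP which contains $\ell_2$ \cite{BP}. The pair $(\ell_\infty,X)$ is admissible by (i). Take sequences $(f_n)\subset\ell_\infty$ and $(x_n)\subset X$ equivalent to the $\ell_2$-basis. Grothendieck's inequality gives $\sum|\beta(f_n,x_n)|<\infty$ for every bounded bilinear form $\beta$ on $\ell_\infty\times X$. So $e_n\mapsto f_n\otimes x_n$ defines an operator $R:c_0\to\ell_\infty\ptp X$. Choose bounded sequences $(\phi_n)\subset\ell_\infty^*$ and $(\psi_n)\subset X^*$ biorthogonal to $(f_n)$ and $(x_n)$. By Sobczyk's theorem, $(\psi_n)$ can be taken weak$^*$ null. Then $f\otimes x\mapsto(\phi_n(f)\psi_n(x))_n$ is a left inverse of $R$, and so $c_0$ is complemented in $\ell_\infty\ptp X$.\medskip

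More can be said when the bilinear forms factor through Hilbert spaces. A bounded set $W\subset E$ is a (V$^*$)-{\it set\/} if its image under every operator $E\to\ell_1$ is relatively compact, and $E$ has {\it property\/} (V$^*$) if all its (V$^*$)-sets are relatively weakly compact \cite{Pe,Em}. A space with this property is weakly sequentially complete, and it is either reflexive or contains a complemented copy of $\ell_1$.

\begin{Th}\label{Vstar}
Suppose every operator from $E_1$ into $E_2^*$ factors through a Hilbert space. Let $T:E_1\ptp E_2\to Y$ be an operator such that $\wt T$ takes its values in $Y$. Then $T$ maps {\rm (V$^*$)}-sets to relatively weakly compact sets.
\end{Th}

\begin{proof}
Let $(z_n)$ be a sequence in a (V$^*$)-set. We may assume $\|z_n\|<1$. Choose $G_1$, $G_2$ and probabilities $\lambda_n$ on $\Omega$ which represent the $z_n$ as in (\ref{rep}). Fix a free ultrafilter ${\mathcal U}$ on ${\mathbb N}$, and let $\lambda$ be the weak$^*$ limit of $(\lambda_n)$ along ${\mathcal U}$.

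Given a bounded bilinear form $\beta$, take the forms $\gamma_j$ from the proof of Proposition~\ref{adm}(a). By (\ref{rep}), (\ref{series}) and dominated convergence,
$$
\la z_n,\beta\ra=\sum_j\la z_n,\gamma_j\ra .
$$
By (\ref{series}), $z\mapsto(\la z,\gamma_j\ra)_j$ is an operator into $\ell_1$. It maps $(z_n)$ to a relatively compact set, so the above series converges uniformly in $n$. Since each $\wt\gamma_j$ is continuous on $\Omega$,
$$
\lim_{\mathcal U}\la z_n,\beta\ra=\sum_j\int_\Omega\wt\gamma_j\,d\lambda=\int_\Omega\wt\beta\,d\lambda .
$$

As in the proof of Theorem~\ref{RN}, the Bochner integral $y=\int_\Omega\wt T\,d\lambda$ exists in $Y$. Taking $\beta=y^*\circ T$, we see that $(Tz_n)$ converges weakly to $y$ along ${\mathcal U}$. The Eberlein-\v{S}mulian theorem finishes the proof.
\end{proof}

\begin{Cor}
Let $A$ and $B$ be $C^*$-algebras or $C(K)$ spaces, and let $Y$ be a complemented subspace of $A\ptp B$ containing no copy of $c_0$. Then $Y$ has the RNP and property {\rm (V$^*$)}. This applies to every separable complemented subspace if $A$ and $B$ are Grothendieck spaces.
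\end{Cor}

\begin{proof}
The RNP is given by Corollary~\ref{V}. A projection $P$ onto $Y$ is unconditionally converging, so $\wt P$ is $Y$-valued by Lemma~\ref{ext}(b). Each (V$^*$)-set $W\subset Y$ is a (V$^*$)-set in $A\ptp B$, and $W=P(W)$ is relatively weakly compact by Theorem~\ref{Vstar}. The last assertion follows from Corollary~\ref{Groth}.
\end{proof}

We now turn to the second question. Recall that a norm $\alpha$ on $E\otimes F$ is a {\it reasonable crossnorm\/} if $\epsilon\leq\alpha\leq\pi$. The proof below combines two known devices. Diagonal operators on tensor products, built from a copy of $\ell_1$ in a factor, were used in \cite{BV} and \cite{GG2} to disprove the Dunford-Pettis property. The convolution map comes from Varopoulos \cite{Va}, and it underlies the result of \cite{PRS} mentioned above.

\begin{Th}\label{quot}
If $E$ and $F$ contain copies of $\ell_1$, then $E\pta F$ has a quotient isomorphic to $C[0,1]$, for every reasonable crossnorm $\alpha$.
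\end{Th}

\begin{proof}
Let $(x_k)\subset E$ and $(y_k)\subset F$ be equivalent to the $\ell_1$-basis, and let $r_k(t)=t_k$ for $t\in\Delta$. Since $L_\infty(m)$ is injective, there are operators $u:E\to L_\infty(m)$ and $v:F\to L_\infty(m)$ with $ux_k=vy_k=r_k$.

For $f,g\in L_\infty(m)$, the convolution $(f*g)(t)=\int f(s)g(st)\,dm(s)$ belongs to $C(\Delta)$, and $r_k*r_k=r_k$. Translations are isometries of $L_\infty(m)$, and pointwise multiplication in $L_\infty(m)$ is contractive for the injective norm. Hence
$$
\Big\|\sum_jf_j*g_j\Big\|_\infty\leq\Big\|\sum_jf_j\otimes g_j\Big\|_\epsilon
$$
for all finite sums.

Let $(h_k)$ enumerate the continuous functions from $\Delta$ into $\{-1,1\}$, and define the continuous map $\sigma:\Delta\to\Delta$ by $\sigma(t)=(h_k(t))_k$. Since $\epsilon\leq\alpha$, the formula
$$
Q(x\otimes y)=(ux*vy)\circ\sigma
$$
defines an operator $Q:E\pta F\to C(\Delta)$, and $Q(x_k\otimes y_k)=r_k\circ\sigma=h_k$.

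The convex hull of $(h_k)$ is dense in the unit ball of the real space $C(\Delta)$. Therefore each function in $C(\Delta)$, real or complex, has the form $\sum a_kh_k$ with $(a_k)\in\ell_1$. It is then the image under $Q$ of the absolutely convergent series $\sum a_k\,x_k\otimes y_k$. So $Q$ is onto. Finally, $C(\Delta)$ is isomorphic to $C[0,1]$ by Milutin's theorem.
\end{proof}

\begin{Cor}\label{refl}
Let $E$ and $F$ be nonzero Banach spaces such that $E\pta F$ is a Grothendieck space for some reasonable crossnorm $\alpha$. Then both are Grothendieck spaces, and at least one of them is reflexive.
\end{Cor}

\begin{proof}
Both spaces are complemented in $E\pta F$, so they are Grothendieck spaces. A nonreflexive Grothendieck space contains a copy of $\ell_1$ (see \cite[Section~3.1]{GK}). If neither space were reflexive, Theorem~\ref{quot} would give a separable nonreflexive quotient of $E\pta F$.
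\end{proof}

Under the approximation property, we can now describe all the Grothendieck injective tensor products. The equivalence below was obtained in \cite{JXB} when one factor is assumed to be reflexive with an unconditional finite dimensional decomposition.

\begin{Cor}
Let $E$ and $F$ be nonzero spaces with the approximation property. The following assertions are equivalent:

{\rm (a)} $E\pti F$ is a Grothendieck space;

{\rm (b)} after interchanging the factors if necessary, $E$ is a Grothendieck space, $F$ is reflexive, and every operator from $E^*$ into $F$ is compact.
\end{Cor}

\begin{proof}
(b) $\Rightarrow$ (a) is proved in \cite{JXB}.

(a) $\Rightarrow$ (b). By Corollary~\ref{refl}, we may assume that $E$ is a Grothendieck space and $F$ is reflexive. Then $F^*$ has the RNP and the approximation property, so $(E\pti F)^*=E^*\ptp F^*$ \cite[Theorem~5.33]{Ry}. Suppose $S:E^*\to F$ is not compact. Then $S^*$ is not compact, so there are a weakly null sequence $(\psi_n)\subset F^*$ and a sequence $(\phi_n)\subset B_{E^*}$ with $\inf_n|\la S\phi_n,\psi_n\ra|>0$. The sequence $(\phi_n\otimes\psi_n)$ is weak$^*$ null in $(E\pti F)^*$. It is not weakly null, since $S$ defines a functional on $E^*\ptp F^*$. This contradicts (a).
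\end{proof}

\begin{Qu}
Corollary~\ref{V} allows at most two nonnuclear $C^*$-algebras among the factors. Can the projective tensor product of three von Neumann algebras contain a complemented copy of $c_0$? Theorem~\ref{Vstar} is also limited to two factors. Does every separable complemented subspace of $\ell_\infty\ptp\ell_\infty\ptp\ell_\infty$ have property (V$^*$)?
\end{Qu}

\end{document}
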